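# Convergence and spurious roots in the many-body linear response of trapped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear response atop the multiconfigurational time-dependent Hartree method for bosons (LR-MCTDHB) is regarded as numerically exact on the basis of benchmarks with few orbitals. This work analyzes the limit in which the number of orbitals $M$ grows. An error bound for the excitation energies is proven whose constants do not depend on $M$, although the response matrix contains the inverse one-body density matrix. For the harmonic-interaction model and for harmonically trapped bosons with Gaussian interaction, every exact level is obtained faster than any power of $M$, and the response weights converge. This holds for all particle numbers and nonzero couplings. The converse statement is false: a root inside the true excitation gap can persist for arbitrarily large $M$, even in the benchmark model. A hermitian block of the response matrix is shown to yield all levels without spurious limits.

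## 1 Introduction

Excitations of trapped Bose-Einstein condensates are traditionally computed from the Bogoliubov-de Gennes equations, which are justified in the limit of many weakly interacting particles [4]. Beyond this limit, one can linearize the MCTDHB equations [2] around their $M$-orbital ground state. The resulting theory, LR-MCTDHB [3], was implemented and reviewed by Alon, Beinke, and Cederbaum [1]. Their central methodological conclusion is that it is numerically exact. The support for this is twofold: linear response atop an exact eigenstate is exact, and the lowest roots for $M\le 6$ reproduce those of the harmonic-interaction model (HIM).

These observations do not establish convergence. The response matrix contains the residual of the ground state divided by square roots of the natural occupations, and both tend to zero. Moreover, the matrix is not hermitian, and its roots are not variational.

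The stability of linearized variational dynamics has been understood since the work of Thouless [5]. Its geometry is described in Refs. [6,7] and, for multiconfigurational electronic states, in Ref. [8]. The related hermitian problem on the tangent space is treated in Refs. [6,7,9]. Conte and Lubich [10] bounded the error of MCTDH propagation in terms of lower bounds on singular values, but did not consider response spectra. To our knowledge, no convergence theorem for the latter is available.

Two mechanisms for spurious roots are known. Zero modes occur for matrix product states whose bond dimension cuts a symmetry multiplet [11]. A root at the rotation frequency occurs for rotating deformed nuclei [12]. Both ideas enter Sections 5 and 6, where the new step is to prove that the *optimal* state breaks the symmetry for arbitrarily large $M$.

The present work has two aims. The first is to prove convergence with error bounds (Theorems 1, 2, and 4). The second is to show that spurious roots can survive the limit (Theorems 3 and 5). Sections 2 and 3 describe the variational ground state and its linear response. Section 4 contains the general error bound. Section 5 treats the HIM, and Section 6 treats Gaussian interactions and bosons on a sphere. Section 7 concludes, and Appendix A proves an estimate on natural orbitals.

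## 2 General concepts

This section fixes the notation and derives the properties of the ground state that are needed later.

### 2.1 Many-body Hamiltonian

Consider $N\ge2$ bosons in $D\le3$ dimensions with

$$H=H_2+\sum_iU(\mathbf r_i)+\sum_{i<j}W(\mathbf r_i-\mathbf r_j).\tag{1}$$

Here $H_2$ is a permutation-symmetric, positive definite quadratic form in the positions and momenta. It comprises the kinetic energy, a harmonic trap, and possibly a harmonic interaction and a rotation term $-\Omega L_z$. The real functions $U$ and $W$ are Fourier transforms of measures $\mu$ with $\int e^{t|\mathbf k|}d|\mu|<\infty$ for all $t$. Gaussian barriers, optical lattices, and Gaussian interactions are examples.

The eigenvalues are $E_0<E_1\le E_2\le\dots$, with normalized eigenvectors $\Psi_0,\Phi_1,\Phi_2,\dots$. The ground state is assumed nondegenerate, which is automatic without rotation. Constants $c,C>0$ may depend on $H$ and on the level considered, but never on $M$.

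Let $q$ count the oscillator quanta of one particle, so that $qe_\alpha=|\alpha|e_\alpha$ for the Hermite functions $e_\alpha$. Put $\|Y\|_s=\|(1+\sum_iq_i)^{s/2}Y\|$. Then

$$c\|Y\|_1^2-C\|Y\|^2\le\langle Y,HY\rangle\le C\|Y\|_1^2,\qquad \|HY\|\le C\|Y\|_2 .$$

The operator $b(f)$ annihilates a boson in the orbital $f$. The one-body density matrix of $Y$ is defined by $\langle f,\rho_Yf\rangle=\|b(f)Y\|^2$, and $\rho_0=\rho_{\Psi_0}$. For a space of orbitals $\mathcal V$, the $N$-boson states built from it form $\mathrm{Sym}^N\mathcal V$.

### 2.2 The MCTDHB ground state

Let $\Psi$ be any normalized minimizer of the energy subject to $\operatorname{rank}\rho_\Psi\le M$. It exists because the constraint is closed and $\|\cdot\|_1$-bounded sets are precompact. Its energy is $E$, and

$$\varepsilon=E-E_0,\qquad \ell=\log(1/\varepsilon),\qquad R=(H-E)\Psi .$$

Hermite truncations of $\Psi_0$ show that $\varepsilon\to0$. Throughout, $M$ is large and $\varepsilon>0$. The latter holds whenever $\rho_0$ has infinite rank. With the phase chosen so that $\langle\Psi_0,\Psi\rangle\ge0$, the gap gives $\|\Psi-\Psi_0\|^2\le C\varepsilon$.

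The natural orbitals $\phi_k$ of $\Psi$ have occupations $n_1\ge\dots\ge n_M$ and span $\mathcal V$. Let $P$ project onto $\mathcal V$, and put $Q=1-P$ and $b_k=b(\phi_k)$. Minimality implies $R\perp\mathrm{Sym}^N\mathcal V$.

**Lemma 1.** *One has $\|e^{\sqrt{q_1}}\Psi\|\le C$. The same holds for each exact eigenvector.*

*Proof.* The argument is a weighted estimate of Agmon type [13]. Let $w=\exp(\kappa\sqrt{\min(q,n)})$ with $0<\kappa\le1$. A position or momentum component $x$ connects only neighboring eigenspaces of $q$, with norm $O(\sqrt q)$. The ratio of the values of $w$ on these spaces is $1+O(q^{-1/2})$.

Hence $wxw^{-1}-x$ is bounded uniformly in $n$, and it again connects only neighboring eigenspaces. It follows that $\|we^{i\mathbf k\cdot\mathbf r}w^{-1}\|\le e^{C|\mathbf k|}$ and

$$\|(w_1Hw_1^{-1}-H)Y\|\le C\|Y\|_1.\tag{2}$$

Take $\kappa=1$. The states $(1+tw^2)^{\otimes N}\Psi$ satisfy the rank constraint. Stationarity and permutation symmetry therefore give $\langle w_1^2\Psi,(H-E)\Psi\rangle=0$.

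For $Y=w_1\Psi$, Eq. (2) now yields $\langle Y,q_1Y\rangle\le C_0\|Y\|^2$. At least half of $\|Y\|^2$ thus comes from $q_1\le2C_0$, so that $\|Y\|^2\le2e^{2\sqrt{2C_0}}$. Let $n\to\infty$. The same proof applies to eigenvectors. ∎

In particular, Hermite truncation of $\Psi_0$ gives

$$\varepsilon\le C\exp(-cM^{1/(2D)}).\tag{3}$$

The next lemma is a quantitative form of the argument that a vacant orbital can be used to lower the energy [14].

**Lemma 2.** *One has $n_M\ge c\varepsilon^3$.*

*Proof.* Assume $n_M\le1/16$. Let $\mathcal V'$ be spanned by the occupied orbitals among $\phi_1,\dots,\phi_{M-1}$, with projector $P'$ and $Q'=1-P'$. Put $\Psi'=P'^{\otimes N}\Psi$, so that $\|\Psi-\Psi'\|^2\le n_M$.

Let $\Gamma$ be the maximum of $\|f\|_1$ over unit vectors $f\in\mathcal V$. Since $R\perp\mathrm{Sym}^N\mathcal V$,

$$\langle\Psi',(H-E)\Psi'\rangle=\langle\Psi-\Psi',(H-E)(\Psi-\Psi')\rangle\le C\Gamma^2n_M .$$

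For any orbital $u$ in the form domain, minimality implies $H-E\ge0$ on $\mathrm{Sym}^N(\mathcal V'+\mathbb Cu)$. For $\zeta$ in this space, the Cauchy-Schwarz inequality gives

$$|\langle\zeta,(H-E)\Psi'\rangle|\le C\Gamma\sqrt{n_M}\,\|\zeta\|_1.\tag{4}$$

Because $H$ is a two-body operator, $(H-E)\Psi'$ has at most two bosons outside $\mathcal V'$. The component of $\Psi_0$ with exactly $j\le2$ such bosons is

$$\frac1{j!}\sum_{\alpha_1,\dots,\alpha_j}b^\dagger(Q'e_{\alpha_1})\cdots b^\dagger(Q'e_{\alpha_j})\,P'^{\otimes(N-j)}\,b(e_{\alpha_1})\cdots b(e_{\alpha_j})\Psi_0 .$$

The identity $4b^\dagger(u)b^\dagger(v)=b^\dagger(u+v)^2-b^\dagger(u-v)^2$ writes each term as at most two vectors to which Eq. (4) applies. By Lemma 1 for $\Psi_0$, the sum of their $\|\cdot\|_1$-norms is at most $C\Gamma$. Therefore

$$\varepsilon\,|\langle\Psi_0,\Psi'\rangle|=|\langle\Psi_0,(H-E)\Psi'\rangle|\le C\Gamma^2\sqrt{n_M}.$$

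The overlap is at least $1/2$ for large $M$, so $n_M>0$. For a unit vector $f\in\mathcal V$,

$$n_M\|e^{\sqrt q}f\|^2\le\sum_kn_k\|e^{\sqrt q}\phi_k\|^2\le C.\tag{5}$$

Jensen's inequality and $(1+q)^6\le Ce^{2\sqrt q}$ give $\Gamma^2\le Cn_M^{-1/6}$. Hence $\varepsilon\le Cn_M^{1/3}$. ∎

### 2.3 Control of higher norms

Call an $M$-dependent symmetric vector $Y$ *tame* if $\|e^{\kappa\sqrt{q_1}}Y\|\le C\varepsilon^{-p}$ for some $M$-independent $\kappa,p>0$. Splitting at $\sqrt{q_1}=C'\ell$, with $C'$ large, shows that every tame vector satisfies

$$\|Y\|_s\le C_s\,\ell^s(\|Y\|+\varepsilon).\tag{6}$$

Exact eigenvectors are tame by Lemma 1. Unit vectors in $\mathcal V$ and in $\mathrm{Sym}^N\mathcal V$ are tame by Lemma 2 and Eq. (5). By Eq. (2) and permutation symmetry, $H$ preserves tameness, with $\kappa$ halved. Applying Eq. (6) to $\Psi-\Psi_0$ gives

$$\|\Psi-\Psi_0\|_s\le C_s\ell^s\sqrt\varepsilon,\qquad \|R\|\le C\ell^2\sqrt\varepsilon.\tag{7}$$

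Thus inverse occupations cost only logarithms when one passes to stronger norms.

## 3 Many-body linear response

This section writes LR-MCTDHB in the geometric form of Refs. [6–8] and records its basic properties.

### 3.1 The eigenvalue problem

Up to normalization and phase, the $M$-orbital states near $\Psi$ are $e^K(\Psi+a)$, where

$$a\in\mathrm{Sym}^N\mathcal V,\quad a\perp\Psi,\qquad K=\sum_kb^\dagger(u_k)b_k,\quad u_k\perp\mathcal V .$$

The vectors $\xi=a+K\Psi$ form the tangent space $T$, with $\|\xi\|^2=\|a\|^2+\sum_kn_k\|u_k\|^2$. Stationarity gives $R\perp T$. To second order, the energy is $E+A(\xi,\xi)+\operatorname{Re}B(\xi,\xi)$, where

$$A(\xi',\xi)=\langle\xi',(H-E)\xi\rangle,\qquad B(\xi',\xi)=\langle R,\,K'K\Psi+K'a+Ka'\rangle .$$

The linearized variational principle reads $i\langle\xi',\dot\xi\rangle=A(\xi',\xi)+\overline{B(\xi',\xi)}$.

Insert $\xi=xe^{-i\omega t}+ye^{i\omega t}$. The pair $X=(x,y)$ belongs to $T\oplus\overline T$, on whose second summand scalars act by complex conjugation. Define

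$$\begin{aligned}S(X',X)&=A(x',x)+A(y,y')+\overline{B(x',y)}+B(y',x),\\ J(X',X)&=\langle x',x\rangle-\langle y,y'\rangle .\end{aligned}$$

The response equation is $S(X',X)=\omega J(X',X)$ for all $X'$. The operator $\mathcal L$ defined by $J(X',\mathcal LX)=S(X',X)$ is the LR-MCTDHB matrix of Ref. [1], with its trivial zero modes removed. Its eigenvalues are called *roots*. The operator of the form $A$ on $T$ is the block denoted by $A$ in Appendix B of that work.

For later use, given $Y$ and $a\in\mathrm{Sym}^N\mathcal V$, put

$$G(Y,a)=\sum_kn_k^{-1}b^\dagger(Qg_k)b_k\Psi,\qquad \langle g_k,u\rangle=\langle Y,b^\dagger(u)b_ka\rangle\ \text{ for all }u.$$

Then

$$\langle G(Y,a),\xi'\rangle=\langle Y,K'a\rangle,\qquad \|G(Y,a)\|^2\le N\|Y\|^2\sum_k\frac{\|b_ka\|^2}{n_k}.\tag{8}$$

The projector onto $T$ is $P_TY=(P^{\otimes N}-|\Psi\rangle\langle\Psi|)Y+G(Y,\Psi)$.

If $Y$ is tame and $\|a\|\le C$, then $G(Y,a)$ is tame. Indeed, $g_k$, $Qg_k$, and $b_k\Psi$ are tame, and both $n_k^{-1}$ and $M\le N/n_M$ are $O(\varepsilon^{-3})$. Hence $P_T$ preserves tameness.

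### 3.2 Reduction to a self-adjoint problem

Minimality, applied to $e^{i\theta}\xi$, gives $|B(\xi,\xi)|\le A(\xi,\xi)$. Polarization then yields

$$0\le S(X,X)\le2A(x,x)+2A(y,y)\le C(\|x\|_1^2+\|y\|_1^2).\tag{9}$$

At fixed $M$, the form $B$ is bounded. Thus $S$ defines a nonnegative operator $\mathcal A$ with compact resolvent, and $\mathcal L=J\mathcal A$ with $J=\operatorname{diag}(1,-1)$. The form domain modulo the finite-dimensional space $\ker\mathcal A$ is a Hilbert space with inner product $S$.

If $\mathcal LX=\pm iX$, then $S(X,X)=\pm iJ(X,X)$. Both sides must vanish, so $\mathcal AX=0$ and $X=0$. By the Fredholm alternative, $\mathcal L\mp i$ has a compact inverse. Furthermore, $S(X',\mathcal LX)=\langle\mathcal AX',J\mathcal AX\rangle$ is hermitian.

Consequently, $\mathcal L$ induces a self-adjoint operator with compact resolvent on this Hilbert space. Its nonzero eigenvalues are exactly the nonzero roots. Indeed, if $\mathcal LX=\omega X+Z$ with $Z\in\ker\mathcal A$, then $X+Z/\omega$ is an eigenvector. The exchange $x\leftrightarrow y$ preserves the $S$-norm and reverses the sign of the roots.

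### 3.3 One-body operators and response weights

Let $F=\sum_if_i$, with $f$ a polynomial in position and momentum, and put $\xi_F=(F-\langle\Psi,F\Psi\rangle)\Psi\in T$. Split $F$ into blocks with respect to $P$ and $Q$. The orbital operator $K$ belonging to $\xi_F$ is $F_{QP}$.

For smooth $\xi=a+K\Psi$,

$$F\xi-(F_{QP}K\Psi+F_{QP}a+KF_{PP}\Psi)=F_{PP}a+F_{PQ}K\Psi+[F_{PP}+F_{QQ},K]\Psi .$$

The right-hand side lies in $\mathbb C\Psi\oplus T$, so $B(\xi,\xi_F)=\langle R,F\xi\rangle$. For $X_F=(\xi_F,-\xi_{F^\dagger})$, substitution in the definition of $S$ gives

$$S(X',X_F)=\langle x',[H,F]\Psi\rangle+\langle[H,F]^\dagger\Psi,y'\rangle.\tag{10}$$

For hermitian $F$, the response weights are $\gamma_j=J(X_j,X_F)$, where $X_j$ are $J$-orthonormal eigenvectors with roots $\omega_j>0$. The component of $X_F$ along $X_j$ has squared $S$-norm $\omega_j|\gamma_j|^2$.

## 4 Convergence of the excitation spectrum

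The error is governed by the population, in an excited state, of the orbitals that are nearly empty in the exact ground state. For a level $\Delta=E_k-E_0>0$, define

$$\delta=\max_\Phi\operatorname{Tr}\Big[\rho_\Phi\,\frac{\varepsilon}{\rho_0+\varepsilon}\Big],\qquad \eta=\ell^3\sqrt\delta,\tag{11}$$

where $\Phi$ runs over an orthonormal basis of the eigenspace. Since $\rho_0\le N$, one has $\delta\ge\varepsilon/2$.

**Theorem 1.** *Let $H$ be given by Eq. (1), and let $\Delta$ have multiplicity $m$. Suppose that $\varepsilon$ and the relevant $\eta$ are below a threshold independent of $M$.*

1. *At least $m$ roots, counted with multiplicity, lie within $C\eta$ of $\Delta$.*
2. *If exactly $m$ roots lie in $(\Delta-\sigma,\Delta+\sigma)$, with $0<\sigma<\Delta$, then they lie within $C\eta^2/\sigma$ of $\Delta$.*
3. *The $k$-th eigenvalue $\omega_k^A$ of the hermitian block $A$ satisfies $0\le E+\omega_k^A-E_k\le C\max\eta^2$. The maximum is over the levels up to $E_k$.*
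4. *If $\eta\to0$ for every level, then for every hermitian $F$ as in Section 3.3 and every bounded continuous function $\varphi$,*

$$\sum_{\omega_j>0}\omega_j|\gamma_j|^2\varphi(\omega_j)\longrightarrow\sum_{k\ge1}(E_k-E_0)\,|\langle\Phi_k,F\Psi_0\rangle|^2\,\varphi(E_k-E_0).$$

The proof occupies the following two subsections.

### 4.1 Approximate eigenvectors

The idea is to approximate an excited state using only those computed orbitals whose occupation exceeds $\varepsilon$.

The estimate $\|\Psi-\Psi_0\|^2\le C\varepsilon$ implies $\rho_0+\varepsilon\le C(\rho_\Psi+\varepsilon)$. Since inversion reverses operator inequalities, each basis vector $\Phi$ satisfies

$$\operatorname{Tr}[\rho_\Phi(\rho_\Psi+\varepsilon)^{-1}]\le C\delta/\varepsilon.\tag{12}$$

Let $P_\varepsilon$ project onto the $\phi_k$ with $n_k\ge\varepsilon$, and put $\tilde a=P_\varepsilon^{\otimes N}\Phi$. Because $1-P_\varepsilon\le2\varepsilon(\rho_\Psi+\varepsilon)^{-1}$, Eq. (12) gives

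$$\|\Phi-\tilde a\|^2\le\operatorname{Tr}[\rho_\Phi(1-P_\varepsilon)]\le C\delta,\qquad \sum_k\frac{\|b_k\tilde a\|^2}{n_k}\le\sum_{n_k\ge\varepsilon}\frac{\|b_k\Phi\|^2}{n_k}\le\frac{C\delta}\varepsilon.\tag{13}$$

Set $a=\tilde a-\langle\Psi,\tilde a\rangle\Psi\in T$. The subtracted term is $O(\sqrt\delta)$ because $\Phi\perp\Psi_0$. As $a-\Phi$ is tame, Eq. (6) yields

$$\|a-\Phi\|_s\le C_s\ell^s\sqrt\delta.\tag{14}$$

For $X=(a,0)$, one has $B(\xi',a)=\langle R,K'\tilde a\rangle$. Therefore

$$Z:=(\mathcal L-\Delta)X=\big(P_T(H-E-\Delta)a,\;-G(R,\tilde a)\big).$$

The first component has norm at most $C\ell^2\sqrt\delta$, because

$$(H-E-\Delta)a=(H-E_0-\Delta)(a-\Phi)-\varepsilon a .$$

By Eqs. (7), (8), and (13), the squared norm of the second component is at most $C\ell^4\varepsilon\cdot\delta/\varepsilon$. This is where the small residual compensates the small occupations.

Both components are tame. Eqs. (6) and (9) now give

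$$\|Z\|\le C\eta,\qquad \|Z\|_S\le C\eta.\tag{15}$$

### 4.2 Energies and response weights

Apply this construction to the $m$ basis vectors $\Phi^{(i)}$ of the level, obtaining $a^{(i)}$, $X^{(i)}$, and $Z^{(i)}$. Then

$$S(X^{(i)},X^{(j)})=A(a^{(i)},a^{(j)})=\Delta\delta_{ij}+O(\eta).$$

On their $m$-dimensional span, Eq. (15) implies $\|(\mathcal L-\Delta)X\|_S\le C\eta\|X\|_S$. The spectral theorem of Section 3.2 proves part 1.

Part 2 follows the Kato-Temple argument [15]. One has

$$S(X^{(i)},Z^{(j)})=\Delta J(X^{(i)},Z^{(j)})+J(Z^{(i)},Z^{(j)})=O(\eta^2),$$

since

$$J(X^{(i)},Z^{(j)})=\langle a^{(i)}-\Phi^{(i)},(H-E_0-\Delta)(a^{(j)}-\Phi^{(j)})\rangle-\varepsilon\langle a^{(i)},a^{(j)}\rangle .$$

Let $\Pi$ be the spectral projector for the window, and let $X$ in the span have unit $S$-norm. The vector $(1-\Pi)X$ has norm at most $C\eta/\sigma$. It contributes at most $C\eta^2/\sigma$ in modulus to $S(X,(\mathcal L-\Delta)X)$. Hence

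$$|S(\Pi X,(\mathcal L-\Delta)\Pi X)|\le C\eta^2/\sigma .$$

If $\eta/\sigma$ is small, $\Pi$ maps the span onto its $m$-dimensional range, with $\|\Pi X\|_S\ge1/2$. This proves the claim. Otherwise $\sigma\le C\eta^2/\sigma$, and the claim is trivial.

For part 3, the compression of $H$ to $\mathbb C\Psi\oplus T$ is $E\oplus(E+A)$, with $A\ge0$. The min-max principle gives the lower bound. For the upper bound, use the span of the vectors $a$ constructed from $\Phi_1,\dots,\Phi_k$. Write an element as $a=\Phi+e$, with $\Phi$ the corresponding combination of eigenvectors. Its component with energy above $E_k$ comes from $e$ alone. Thus $\langle a,(H-E_k)a\rangle\le C\|e\|_1^2$, and Eq. (14) applies.

For part 4, Eqs. (7) and (10) give

$$\tfrac12S(X_F,X_F)\to\sum_k(E_k-E_0)|\langle\Phi_k,F\Psi_0\rangle|^2,\qquad S(X^{(i)},X_F)\to\Delta\langle\Phi^{(i)},F\Psi_0\rangle.\tag{16}$$

The exchange $x\leftrightarrow y$ sends $X_F$ to $-X_F$. The positive roots therefore carry at most $\frac12S(X_F,X_F)$.

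Up to a vanishing error, each $X^{(i)}$ lies in the spectral subspace $|\omega-\Delta|\le\sqrt\eta$. By Bessel's inequality, the weight of $X_F$ in this subspace has lower limit at least $\Delta\sum_i|\langle\Phi^{(i)},F\Psi_0\rangle|^2$.

Summed over all levels, these lower bounds exhaust the total in Eq. (16). Each is therefore attained in the limit, and the weight elsewhere tends to zero. This completes the proof of Theorem 1. ∎

## 5 Comparison with an exactly-solvable model

The HIM has $U=W=0$, trap frequencies $\nu_j$, and the interaction $\lambda\sum_{i<j}|\mathbf r_i-\mathbf r_j|^2$ with $\lambda\ne0$. Rotation is allowed when $\nu_x=\nu_y$.

### 5.1 Convergence of all levels

**Theorem 2.** *For the HIM, with any $N$ and $D$, every level satisfies*

$$\eta\le C\sqrt\varepsilon\,\ell^{C}\le C'\exp(-cM^{1/D}).$$

*In particular, all conclusions of Theorem 1 apply.*

*Proof.* In each Cartesian direction, $\Psi_0$ is a Gaussian that couples particle 1 only to the center of mass of the others. Mehler's formula gives its known Schmidt decomposition [16],

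$$\Psi_0=\sum_\alpha s_\alpha\,\phi^0_\alpha\otimes\chi_\alpha,\qquad s_\alpha=s_0\prod_jz_j^{\alpha_j},\qquad 0<|z_j|<1.$$

Both factors are products of Hermite functions in suitably scaled coordinates. Truncating the orbitals at $|\alpha|\le cM^{1/D}$ yields $\varepsilon\le Ce^{-cM^{1/D}}$.

An excited state $\Phi$ is $\Psi_0$ times a polynomial of some degree $d$. Each coordinate changes the Hermite indices by one, with matrix elements $O(\sqrt{1+|\alpha|})$. Hence $\|b(\phi^0_\alpha)\Phi\|^2\le C(1+|\alpha|)^ds_\alpha^2$, and

$$\delta\le C\sum_\alpha(1+|\alpha|)^d\min(s_\alpha^2,\varepsilon)\le C\varepsilon\,\ell^{d+D}.\qquad∎$$

### 5.2 A persistent spurious root

Suppose that $H+\Omega L_z$ is invariant under all three-dimensional rotations. Then $[H,L_-]=\Omega L_-$, and Eq. (10) gives $\mathcal LX_{L_-}=\Omega X_{L_-}$.

The vector $X_{L_-}$ vanishes only if $\Psi$ is an eigenvector of both $L_+$ and $L_-$. In that case, the commutation relations force $\mathbf L\Psi=0$. Consequently,

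$$\Psi\text{ not rotationally invariant}\quad\Longrightarrow\quad\Omega\text{ is a root}.\tag{17}$$

Consider two bosons in the isotropic three-dimensional HIM. Choose units in which the center-of-mass frequency is $(1-z)/(1+z)$ and the relative frequency is its inverse.

**Theorem 3.** *There is an absolute constant $c>0$ such that the following holds for $0<\Omega\le1/4$ and $0<|z|\le c\Omega^2$. The exact gap exceeds $\Omega$. Nevertheless, for infinitely many $M$, the value $\Omega$ is a root atop every MCTDHB($M$) ground state.*

*Proof.* The gap is at least $1-\Omega-O(|z|)>\Omega$. In this proof, states are scaled so that their coefficient of $e_0\otimes e_0$ equals one. By Mehler's formula, $\Psi_0$ is then the integral kernel of $z^q$.

For such a state $\Psi_0+Y$, the vector $Y$ is orthogonal to $e_0\otimes e_0$. Since $|L_z|\le q_1+q_2$, the excess energy is

$$\frac{\langle Y,(H-E_0)Y\rangle}{\|\Psi_0+Y\|^2}=\frac{(1+O(|z|))\,\mathcal D(Y)}{\|\Psi_0+Y\|^2},\qquad \mathcal D(Y)=\langle Y,(q_1+q_2-\Omega L_z)Y\rangle.\tag{18}$$

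The shell $q=n$ has dimension $d_n=(n+1)(n+2)/2$. Let $f_1,\dots,f_p$ be its orthonormal $l_z$-eigenfunctions with eigenvalue at least $n/2$. Their number is

$$p=\sum_{j=0}^{\lfloor n/2\rfloor}(\lfloor j/2\rfloor+1),\qquad d_n/8\le p\le d_n/2.$$

Choose $M=\sum_{k<n}d_k+p$, with $n$ large.

*Invariant states.* For these, $L_zY=0$. Regarding $Y$ as a kernel and using $q_1+q_2\ge2\sqrt{q_1q_2}$, one obtains

$$\mathcal D(Y)\ge2\|q^{1/4}Yq^{1/4}\|_{\rm HS}^2 .$$

The operator $q^{1/4}\Psi_0q^{1/4}$ has decreasing singular values $\sqrt k|z|^k$, $k\ge1$, with multiplicities $d_k$. The operator $q^{1/4}(\Psi_0+Y)q^{1/4}$ has rank at most $M$. The Eckart-Young theorem therefore gives

$$\mathcal D(Y)\ge2nz^{2n}(d_n-p-1).\tag{19}$$

*A better trial state.* Keep the shells $k<n$ of $\Psi_0$. In shell $n$, replace each term $z^n(f_i\otimes\bar f_i+\bar f_i\otimes f_i)$ by $z^nt_i\,u_i\otimes u_i$, where

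$$u_i=\sqrt{\tfrac{1+\tau}2}\,f_i+\sqrt{\tfrac{1-\tau}2}\,\bar f_i,\qquad\tau=\Omega/4 .$$

Discard all other terms. The resulting state has rank at most $M$.

The vector $u_i\otimes u_i$ has overlap $\sqrt{1-\tau^2}$ with $f_i\otimes\bar f_i+\bar f_i\otimes f_i$. Also, $\mathcal D(u_i\otimes u_i)\le2n(1-\Omega\tau/2)$. Compared with $t_i=0$, the optimal $t_i$ thus lowers $\mathcal D$ by at least

$$2nz^{2n}\frac{1-\tau^2}{1-\Omega\tau/2}\ge2nz^{2n}\Big(1+\frac{\Omega^2}{16}\Big).$$

Different $i$ are orthogonal with respect to $\mathcal D$. Including the discarded shells $k>n$, the trial state satisfies

$$\mathcal D(Y)\le2nz^{2n}\big(d_n-p-p\Omega^2/16+Cz^2d_n\big).\tag{20}$$

For both the minimizer and the trial state, the denominator in Eq. (18) tends to $\|\Psi_0\|^2$. If the minimizer were invariant, Eqs. (18)–(20) would bound the ratio of the trial excess energy to the minimal one by

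$$1-\Omega^2/128+O(|z|)+o(1).$$

This is less than one for small $c$ and large $n$, which is impossible. Eq. (17) completes the proof. ∎

Thus the lowest positive root need not converge to the lowest excitation energy. By Theorem 2, the weight of the spurious root tends to zero, and the eigenvalues of $A$ do not accumulate at it.

## 6 Applications beyond solvable models

This section extends both findings to systems whose ground states are not known in closed form.

### 6.1 Gaussian interaction in a harmonic trap

Let $U=0$ and $W(\mathbf r)=\lambda e^{-\mathbf r^2/2\sigma_0^2}$, with any $\lambda\ne0$ and $\sigma_0>0$. The harmonic trap may be anisotropic. It may also rotate if $\nu_x=\nu_y>|\Omega|$, provided that the ground state is nondegenerate.

**Theorem 4.** *For these systems, with any $N$ and $D$, no natural occupation of $\Psi_0$ vanishes. Every level satisfies*

$$\eta\le C\exp(-cM^{1/(32D)}).$$

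*In particular, all conclusions of Theorem 1 apply.*

*Proof.* Rescale the coordinates by the oscillator lengths, which preserves the class (1). Appendix A shows that, for all large $n$, all $|\alpha|\le n/2$, and all orbitals $f$,

$$|\langle e_\alpha,f\rangle|\le e^{Cn^8}\|b(f)\Psi_0\|+e^{-n}\|f\|.\tag{21}$$

Letting $n\to\infty$ proves that $\rho_0$ is injective.

Next, put $\Theta=\varepsilon(\rho_0+\varepsilon)^{-1}$ and $f=\Theta e_\alpha$. Then $\|f\|\le1$ and $\|b(f)\Psi_0\|^2\le\varepsilon$. Split $\Phi$ at $q_1=n/2$. Lemma 1 and Eq. (21) give

$$\delta\le Ce^{-\sqrt n}+C\sum_{|\alpha|\le n/2}\langle e_\alpha,\Theta e_\alpha\rangle\le Ce^{-\sqrt n}+Cn^D\big(e^{Cn^8}\sqrt\varepsilon+e^{-n}\big).$$

For $n=\lfloor c\ell^{1/8}\rfloor$ with small $c$, this yields $\eta\le C\exp(-c'\ell^{1/16})$. Eq. (3) finishes the proof. ∎

### 6.2 Bosons on a rotating sphere

Spurious roots are not restricted to two particles or to weak coupling. Place the bosons on the unit sphere, with

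$$H=\tfrac12\sum_i\mathbf l_i^2-\Omega L_z+\lambda\sum_{i<j}|\mathbf r_i-\mathbf r_j|^2,\qquad\lambda\ne0 .$$

Sections 2 and 3 carry over with $q=\mathbf l^2$ and spherical harmonics in place of Hermite functions. The only change is that the operators $\mathbf r$ are bounded and the ratios of $w$ on neighboring shells are $O(1)$.

At $\Omega=0$, the ground state is positive, unique, and invariant. By continuity, it remains the ground state for sufficiently small $\Omega>0$, with a gap larger than $\Omega$.

**Theorem 5.** *For every $N\ge2$, every $\lambda\ne0$, and every such $\Omega$, the value $\Omega$ is a spurious root for all but $O(\sqrt{M_0})$ of the orbital numbers $M\le M_0$.*

*Proof.* First, $\Psi_0$ involves infinitely many shells $l$. Otherwise, its component with maximal $\sum_il_i$ would be a nonzero polynomial $h$, harmonic in each $\mathbf r_i$. The component of $H\Psi_0$ two degrees higher is represented by $-2\lambda(\sum_{i<j}\mathbf r_i\cdot\mathbf r_j)h$ modulo the ideal $(\mathbf r_1^2,\dots,\mathbf r_N^2)$. This ideal is prime, since it defines a product of irreducible complex cones. It contains neither factor. The component is therefore nonzero, contradicting $H\Psi_0=E_0\Psi_0$.

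Let $\Pi_n$ project onto $\max_il_i\ge n$, and put $t_n=\|\Pi_n\Psi_0\|>0$ and $m_n=\|(\Pi_n-\Pi_{n+1})\Psi_0\|$. The interaction changes each $l_i$ by at most one. Projecting the eigenvalue equation gives, for large $n$,

$$cn^2t_n^2\le\langle\Pi_n\Psi_0,(H-E_0)\Pi_n\Psi_0\rangle\le Ct_nm_{n-1}.$$

Hence $m_n\le t_n\le Cm_{n-1}/n^2$, so $m_n$ is eventually positive and decreasing. In particular, the shells unoccupied in $\Psi_0$ have a finite total dimension $d_0$.

Suppose that $n^2<M<(n+1)^2-d_0$. The trial state $(1-\Pi_n)\Psi_0$ has rank at most $n^2$, and the last inequality gives

$$\|\Psi-\Psi_0\|^2\le C\varepsilon\le Cm_{n-1}^2/n^2.\tag{22}$$

If $\Psi$ is invariant, $\mathcal V$ is a sum of complete shells, and $\dim\mathcal V=M$ by Lemma 2. For large $n$, omitting any occupied shell $l<n$ would give $\|\Psi-\Psi_0\|\ge m_{n-1}$, contrary to Eq. (22).

Thus $\mathcal V$ contains all these shells. Since $M>n^2$, it also contains a shell $l\ge n$. Then $M\ge n^2-d_0+2n+1$, a contradiction.

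Therefore $\Psi$ is not invariant, and Eq. (17) applies. At most $d_0+1$ values of $M$ are excluded for each large $n$. ∎

## 7 Summary and Conclusions

The numerical exactness of LR-MCTDHB reported in Ref. [1] has been replaced by a precise statement. For the HIM and for Gaussian interactions in harmonic traps, every exact level is approached by roots, with at least its multiplicity and with the correct total response weight. This includes multi-particle excitations. For clusters of roots that stay separated from all others, the error bound is squared.

However, not every limit of roots is an excitation energy. A spurious root can keep exactly the same value for infinitely many $M$, so agreement between different orbital numbers does not certify a root. The hermitian block $A$ provides a remedy. It has half the dimension, gives upper bounds on the total energies, and converges level by level with the squared error bound.

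Some limitations remain. The constants depend on $N$, and the exponents in Theorem 4 are not optimized. Contact interactions lie outside the class (1). For traps with barriers or lattices, Theorem 1 holds, but the condition $\eta\to0$ has not been verified here.

## Appendix A: Completeness of the natural orbitals

This appendix proves Eq. (21). For two-particle wave functions in which the center of mass separates, Giesbertz and van Leeuwen [17] related completeness to the Fourier transform of the correlation factor. The following argument extends that idea to $N$ particles and makes it quantitative.

### A.1 A function with analytic Fourier transform

In the rescaled coordinates, the nonrotating one-body Hamiltonian is $\frac12\sum_j\nu_j(-\partial_j^2+x_j^2)$. The state $\Psi_0$ is an eigenfunction of the nonrotating many-body Hamiltonian: in the rotating case, nondegeneracy makes it an eigenvector of $L_z$.

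Write $\mathbf y=(\mathbf r_2,\dots,\mathbf r_N)$. Separation of the center of mass gives

$$\Psi_0=e^{-(\mathbf r^2+\mathbf y^2)/2}\,\Xi(\mathbf r,\mathbf y),$$

where $\Xi$ is invariant under a common translation of all particles.

Every eigenfunction of an oscillator with a bounded potential is bounded by $C(1+\mathbf x^2)^pe^{-\mathbf x^2/2}$ for some $p$. Indeed, for large $p$ this function is a supersolution outside a ball, so Kato's inequality and the maximum principle apply. In particular, $\Xi$ is polynomially bounded.

For an eigenfunction $\chi$ of the nonrotating $(N-1)$-boson system, put

$$g(\mathbf r)=e^{\mathbf r^2/2}\!\int\bar\chi\,\Psi_0\,d\mathbf y,\qquad s(\mathbf r)=e^{\mathbf r^2/2}\!\int\bar\chi\sum_{i\ge2}W(\mathbf r-\mathbf r_i)\,\Psi_0\,d\mathbf y .$$

The eigenfunctions $\chi$ are complete and $W$ has a fixed sign, so one can choose $\chi$ with $s\ne0$. The function $g$ is polynomially bounded, and $|s|\le Ce^{-c\mathbf r^2}$. Thus $\hat s$ is entire, with $|\hat s(\mathbf k)|\le Ce^{C|\operatorname{Im}\mathbf k|^2}$.

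The Schrödinger equation gives

$$\sum_j\nu_j(-\tfrac12\partial_j^2+x_j\partial_j)g-\mu g=-s$$

for a real constant $\mu$. With $\tilde g=e^{-\mathbf k^2/4}\hat g$ and $\mu'=\mu+\sum_j\nu_j$, this becomes

$$\Big(\sum_j\nu_jk_j\partial_{k_j}+\mu'\Big)\tilde g=e^{-\mathbf k^2/4}\hat s .$$

Integrate along $\mathbf k(t)=(e^{\nu_jt}k_j)_j$ on the open set where all $k_j\ne0$. Since $\hat g$ is tempered, the boundary term at infinity vanishes as a distribution. Hence

$$\tilde g(\mathbf k)=-\int_0^\infty e^{\mu't-\mathbf k(t)^2/4}\,\hat s(\mathbf k(t))\,dt .$$

The integral converges uniformly in a complex neighborhood of each such point. Therefore $\tilde g$ is analytic there. It does not vanish identically, because $s\ne0$. Fix a closed cube $I$ near which $\tilde g$ is analytic and has no zeros.

### A.2 Recovery of the Hermite coefficients

For an orbital $f$, define

$$v(\mathbf t)=\int\bar f(\mathbf r)\,e^{-\mathbf r^2/2}g(\mathbf r+\mathbf t)\,d\mathbf r .$$

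Translation invariance of $\Xi$ gives $e^{-\mathbf r^2/2}g(\mathbf r+\mathbf t)=\int\bar\chi_{\mathbf t}\Psi_0\,d\mathbf y$, where

$$\chi_{\mathbf t}(\mathbf y)=\chi(\mathbf y+\mathbf t)\,e^{[\mathbf y^2-(\mathbf y+\mathbf t)^2]/2}$$

and $\mathbf t$ shifts every particle. The pointwise bound on $\chi$ implies $\|\chi_{\mathbf t}\|\le Ce^{C\mathbf t^2}$. Together with the polynomial bound on $g$, this yields

$$|v(\mathbf t)|\le Ce^{C\mathbf t^2}\|b(f)\Psi_0\|,\qquad |v(\mathbf t)|\le C(1+|\mathbf t|)^{p}\|f\|.\tag{A.1}$$

The generating function of the Hermite polynomials gives

$$\hat v=\pi^{D/4}\,\tilde g\,h,\qquad h(\mathbf k)=\sum_\alpha\overline{\langle e_\alpha,f\rangle}\,\frac{(i\mathbf k/\sqrt2)^\alpha}{\sqrt{\alpha!}} .$$

Let $h_n$ be the Taylor polynomial of $h$ of degree $n$, and let $m$ be the Euclidean norm of its coefficients. The Cauchy-Schwarz inequality gives $|h-h_n|\le C^n\|f\|/\sqrt{n!}$ on $I$.

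Choose a cutoff $\vartheta\ge0$ supported in $I$, equal to one on a smaller cube, with $|\partial^\beta\vartheta|\le C^{|\beta|+1}(\beta!)^2$. Expansion in Legendre polynomials on the smaller cube shows that

$$\int\vartheta\,|h_n|^2\ge C^{-n}m^2 .$$

On a fixed complex neighborhood of $I$, the polynomial $h_n$ is bounded by $C^nm$. By Cauchy's estimates, $\psi=\vartheta\,\bar h_n/\tilde g$ therefore satisfies $|\partial^\beta\psi|\le C^{n+|\beta|}m(\beta!)^2$. Repeated integration by parts gives

$$|\hat\psi(\mathbf t)|\le C^nm\,e^{-c\sqrt{|\mathbf t|}} .$$

Since $\pi^{D/4}\int\vartheta\,\bar h_nh=\int\psi\,\hat v=\int\hat\psi\,v$, these estimates imply

$$m\le C^n\Big(\int|v(\mathbf t)|\,e^{-c\sqrt{|\mathbf t|}}d\mathbf t+\frac{\|f\|}{\sqrt{n!}}\Big).$$

Use the first bound in Eq. (A.1) for $|\mathbf t|\le n^4$ and the second elsewhere. The result is

$$m\le e^{Cn^8}\|b(f)\Psi_0\|+C^n\|f\|/\sqrt{n!}\,.$$

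Finally, $|\langle e_\alpha,f\rangle|\le2^{|\alpha|/2}\sqrt{\alpha!}\,m$. For $|\alpha|\le n/2$ and large $n$, one has $C^n\sqrt{\alpha!/n!}\le e^{-n}$ for any fixed $C$. This proves Eq. (21). ∎
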